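\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\OO{{\cal O}}
\def\FF{{\cal F}}
\def\GG{{\cal G}}
\def\LL{{\cal L}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newenvironment{definition}{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{Fixed point data of automorphisms of projective varieties
\footnote{Math. Subject Class. 14L30, 14J50, 14E07, 57R85.
Keywords: finite group actions, isolated fixed points, holomorphic Lefschetz formula.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

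\begin{abstract}
We prove a converse of the holomorphic Lefschetz formula. Matrices of square-free order $N$
are the differentials at the fixed points of an automorphism of order $N$ of a connected smooth
projective variety if and only if their Lefschetz sums are algebraic integers. For an arbitrary
finite Abelian group, we show that the collections of isolated fixed points which occur on such
varieties are restricted by congruences only.
\end{abstract}

\section*{Introduction}

The differentials of a periodic automorphism at its isolated fixed points are not independent.
By the holomorphic Lefschetz formula \cite{AB}, certain sums over these points are traces on
cohomology groups, and hence algebraic integers. For instance, an automorphism of prime order
cannot have exactly one fixed point. The realization problem asks which collections of
differentials actually occur. For curves it is solved by the Riemann existence theorem: see
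e.g.\ \cite{Harvey}. For stably complex manifolds and maps of prime order it was treated by
cobordism methods in \cite{CF, Kasparov, Mishchenko, Novikov}; the resulting conditions are
known as the Conner--Floyd equations. For their relation to the Lefschetz formula and to the
Hattori--Stong theorem see \cite{Panov}. Generators of the corresponding cobordism rings were
studied in \cite{Kosniowski} and, for involutions of algebraic varieties, in \cite{Haution}.

These results do not answer the question for projective varieties. A cobordism class is a formal
difference of varieties, and their fixed loci, possibly of positive dimension, cancel only up to
cobordism. To get one connected manifold with exactly the prescribed fixed points one uses
surgery, which is not an algebraic operation. We do not know of an earlier solution of the
algebraic problem in arbitrary dimension.

In this paper we solve it, in all dimensions, for automorphisms of square-free order: the
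integrality of the Lefschetz sums is the only obstruction (Theorem~\ref{th2}). The main step is
an algebraic substitute for surgery, which works for every finite Abelian group
(Theorem~\ref{th1}). It changes the equations of a subscheme one at a time and then discards
superfluous components. This is modelled on liaison \cite{PS} and on the subtraction principle
for Euler class groups \cite{BS}. For other orders the Lefschetz conditions are in general
insufficient, as we show by an example. In that case we prove that the answer is given by
finitely many congruences, but we do not determine them.

As an application we show that, for a group $G$ of prime order and $n\ge 3$, the equivariant
birational invariant of Kontsevich, Pestun and Tschinkel \cite{KPT} takes all values in the
group ${\cal B}_n(G)$.

\section{Fixed point data}

Let $G$ be a non-trivial finite Abelian group and let $n\ge1$. All schemes are over $\C$.
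Let $\Lambda_n$ be the free Abelian group generated by the symbols $[V]$, where $V$ is a virtual
representation of $G$ of dimension $n$ in which the trivial character has multiplicity zero.

\begin{definition}
The {\it fixed point datum} of a smooth projective $n$-dimensional $G$-variety $X$ with finite
fixed point set $X^G$ is $\sum_{x\in X^G}[T_xX]\in\Lambda_n$. An element of $\Lambda_n$ is
{\it realizable} if it is the fixed point datum of a connected smooth projective variety with a
faithful $G$-action.
\end{definition}

The tangent representations in a realizable datum are faithful.

Consider pairs $(A,E)$, where $A$ is a smooth projective $G$-variety with $A^G$ finite and $E$ is
a $G$-vector bundle on it. We allow $A$ to be disconnected and require
$\dim A-{\rm rk}\,E=n$ on each component. Put
$$
[A,E]=\sum_{y\in A^G:\ E_y^G=0}[T_yA-E_y]\in\Lambda_n\,.
$$
Let $Z_n\subset\Lambda_n$ be the subgroup generated by these elements. Each element of $Z_n$ is
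a difference of two of them.

\begin{example}
Let $a$ be a character of $G$ of order $d>1$ and let $q$ be a prime dividing $d$. Let $C_{a,q}$
be the smooth projective model of the curve $y^d=x^q-1$, with $G$ multiplying $y$ by the character
$a$. It has $q$ fixed points, namely those with $y=0$, and the tangent character at each of them
is $a$. Products of these curves show that $|G|^n[V]\in Z_n$ for every $n$-dimensional
representation $V$ with $V^G=0$.
\end{example}

\begin{theorem}\label{th1}
Let $V_1,\ldots,V_m$, $m\ge1$, be faithful $n$-dimensional representations of $G$ with
$V_i^G=0$. The element $\sum[V_i]$ is realizable if and only if it belongs to $Z_n$.
\end{theorem}

By the Example, realizability therefore depends only on the residues modulo $|G|^n$ of the
numbers of fixed points of the different types.

We shall use two standard facts. First, on an affine $G$-scheme, a semi-invariant section of a
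coherent $G$-sheaf can be chosen with prescribed jets (of the given weight) at finitely many
fixed points. This follows from the Chinese remainder theorem by averaging.

The second is a form of Bertini's theorem. Let $\FF$ be a coherent $G$-sheaf on an affine
$G$-variety. Let $M^\circ$ be an invariant open subset on which $\FF$ is invertible and the
isotropy groups act trivially on its fibres. A sufficiently big finite-dimensional space of
invariant sections defines a morphism with finite fibres from $M^\circ$ to a projective space:
take invariant sections generating $\FF$ on $M^\circ$ and their products with generators of the
ring of invariants. By \cite[Theorem 3.3.1]{Laz}, a general member of this space cuts out an
irreducible (or empty) subset on any given irreducible subvariety of $M^\circ$ of dimension at
least two. Where the action is free, the same holds for sections of any fixed weight.

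The first statement provides a suitable ambient variety.

\begin{statement}\label{st1}
Let $Y$ be a reduced projective $G$-scheme with $Y^G$ finite. Let $T\subset Y^G$ be a subset
which meets every irreducible component of $Y$ and is such that $(T_yY)^G=0$ for $y\in T$. Let
$\GG$ be a $G$-vector bundle of constant rank on a neighbourhood of $T$, with $\dim\GG_y^G$
independent of $y\in T$. Then $Y$ embeds equivariantly into an irreducible projective
$G$-variety $P$ such that:
\begin{enumerate}
\item[1)] $P^G$ is finite and $\dim P>\dim Y$;
\item[2)] $P$ is smooth at the points of $T$;
\item[3)] the representation $T_yP\oplus\GG_y$ does not depend on $y\in T$.
\end{enumerate}
\end{statement}

\begin{proof}
Let $\sigma$ be an invariant section of an ample $G$-line bundle $L$ on $Y$ such that
$Y_0=\{\sigma\ne0\}$ contains $T$ and $\GG$ is defined on $Y_0$. A principal open subset of $Y_0$
given by an invariant function is again of this form.

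Embed $Y_0$ as a closed subscheme into a representation $U_0$, and write $\GG$ as an equivariant
direct summand of the trivial bundle with fibre a representation $U_1$. This gives a map from
$Y_0$ to the smooth connected affine variety $\Pi$ of projectors in $U_1$ of rank
${\rm rk}\,\GG$. Let $Q$ and $K$ be the image and kernel bundles on $\Pi$, so that
$T\Pi={\rm Hom}(K,Q)\oplus{\rm Hom}(Q,K)$. Let $B$ be the product of $U_0$ and the total space of
$K\oplus{\rm End}\,K\oplus{\rm End}\,Q$. The zero section makes $Y_0$ a closed subscheme of $B$,
and
$$
T_yB\oplus\GG_y\cong U_0\oplus U_1\oplus{\rm End}\,U_1\qquad(y\in T)\,.
$$
In particular $d=\dim(T_yB)^G$ does not depend on $y$. Enlarging $U_0$, we may assume that
$\dim B-d>\dim Y$.

Since $(T_yY)^G=0$, the differentials of the invariant functions vanishing on $Y_0$ span the
invariant covectors of $B$ at each $y\in T$. Cut $B$ by $d$ general functions of this kind. The
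result is smooth at $y$, and its tangent space is the complement of $(T_yB)^G$. It is irreducible
outside $Y_0$ by Bertini's theorem, so all the points of $T$ lie on one component. Now invert a
suitable invariant function. We obtain a new smooth irreducible affine variety $B\supset Y_0$
with $B^G=T$, with $\dim B>\dim Y$, and with $T_yB\oplus\GG_y$ independent of $y$.

It remains to compactify $B$ without creating fixed loci of positive dimension. The ideal of $T$
in $\OO(B)$ is generated by the semi-invariants of non-trivial weights, and it is contained in
the subalgebra which they generate. Hence the algebra $\OO(B)$ is generated by an invariant
function $u$ separating the points of $T$ and by semi-invariants $f_1,\ldots,f_k$ of non-trivial
weights. For big $l$, the bundle $L^l$ is very ample and the space
$\Gamma=\sigma^{-l}H^0(Y,L^l)$ contains the restrictions of $u$ and of all the $f_j$. Add to the
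$f_j$ liftings of bases of the non-trivial weight spaces of $\Gamma$. Let $z_1,\ldots,z_s$ span
$\Gamma^G$; adding zeros, we assume that $s\ge k$. The map $(1:u:f:z)$ extends to an embedding of
$Y$ into the closure $\overline B$ of $B\times\A^s$ in ${\mathbb P}^{1+k+s}$.

The fixed locus of ${\mathbb P}^{1+k+s}$ consists of the subspace $\{f=0\}$ of dimension $s+1$
and of subspaces of dimensions less than $k$. The first one is not contained in $\overline B$,
since it meets $B\times\A^s$ in $T\times\A^s$. Thus $\dim\overline B^{\,G}\le s$. Cut
$\overline B$ by $s$ general invariant forms which vanish on $Y$ and have a big degree divisible
by $|G|$. Such forms have no common zeros among the fixed points outside $Y$, so the intersection
has finitely many fixed points. As above, it is smooth at each $y\in T$ with tangent
representation $T_yB$, and all the points of $T$ lie on one irreducible component $P$. This
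component contains $Y$, since every component of $Y$ meets $T$.
\end{proof}

The second statement allows one to change an equation without acquiring new fixed points.

\begin{statement}\label{st2}
Let $P$ be a projective $G$-variety with $P^G$ finite. Let $X$ and $X'$ be invariant closed
subschemes with $X'^{\,G}\subset X^G=T$, and let $I'$ be the ideal sheaf of $X'$. Assume that near
$T$ the ideal of $X$ is generated by semi-invariants $f_1,\ldots,f_\rho$ of non-trivial weights.
Let $h$ be a section of $I'$ near $T$ of the same weight as $f_1$. Then there is an invariant
closed subscheme $X_1$ with $X_1^G=T$ whose ideal near $T$ is $(g,f_2,\ldots,f_\rho)$, where $g$
has the same weight as $f_1$ and $g-h\in\mm_y^2I'$ for all $y\in T$.
\end{statement}

\begin{proof}
Let $O$ be an invariant neighbourhood of $T$ on which the $f_j$ generate the ideal of $X$. The
open set $O\cup(P\setminus X)$ contains $P^G$. Let $\Omega$ be an invariant affine neighbourhood
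of $P^G$ inside it. Let $M$ be the scheme-theoretic closure in $\Omega$ of the subscheme
$\{f_2=\ldots=f_\rho=0\}$ of $O\cap\Omega$. It is covered by the open sets $M\cap O$ and
$M\setminus X$, and $f_1$ is invertible on their intersection. Define a $G$-line bundle $\LL$ on
$M$ by a generator $\lambda$ on $M\cap O$, an invariant generator $s_0$ on $M\setminus X$, and the
relation $s_0=f_1\lambda$.

At a fixed point of $M$ outside $T$, the ideal $I'$ is the unit ideal and $G$ acts trivially on
the fibre of $\LL$. Hence there is an invariant section $s$ of $I'\LL$ which does not vanish at
these points and is congruent to $h\lambda$ modulo $\mm_y^2I'\LL$ for all $y\in T$. Let $X_1$ be
the closure in $P$ of the zero scheme of $s$. Since $P^G\subset\Omega$, it has no fixed points
outside $T$. Near $T$, lift $s/\lambda-h$ to a semi-invariant which lies in $\mm_y^2I'$ for all
$y\in T$, and add $h$ to it. This gives $g$. All the equations of $X_1$ have non-trivial weights,
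so they vanish on $T$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th1}.}
For necessity take $E=0$. Conversely, assume that
$$
[A,E]=[A',E']+\sum[V_i]\,.
$$
Then the set $T=\{y\in A^G:E_y^G=0\}$ splits as $S\sqcup D$. Here $D=\{y_1,\ldots,y_m\}$ and
$T_{y_i}A\cong V_i\oplus E_{y_i}$. The set $S$ is identified with $\{y\in A'^{\,G}:E_y'^{\,G}=0\}$
in such a way that $T_yA-E_y=T_yA'-E'_y$. We discard the components of $A$ and $A'$ which contain
no points of $T$.

On an affine neighbourhood of $A^G$, choose an invariant section of $E$ which does not vanish on
$A^G\setminus T$ and has surjective differential at the points of $D$. Let $X\subset A$ be the
closure of its zero scheme. Then $X^G=T$, and $X$ is smooth at $y_i$ with tangent representation
$V_i$. In the same way we get $X'\subset A'$ with $X'^{\,G}=S$. The singularities and the
dimensions of $X$ and $X'$ at other points play no role.

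Let $Y$ be the projective scheme obtained by gluing $A$ and $A'$ along the finite set $S$ (see
\cite{Ferrand}). For $y\in S$ one has $T_yY=T_yA\oplus T_yA'$. Embed an invariant affine
neighbourhood of $T$ in $Y$ into a representation $U$, and let $\nu$, $\nu'$ be the normal bundles
of $A$, $A'$ in $U$. The bundles $E\oplus\nu$ and $E'\oplus\nu'$ have isomorphic fibres at the
points of $S$. So they glue to a $G$-bundle $\GG$ with
$$
\GG_y=U-(T_yA-E_y)\qquad(y\in T)\,.
$$
Let $P\supset Y$ be given by Statement~\ref{st1}. The representation
$$
(T_yP-T_yA)+E_y=T_yP+\GG_y-U
$$
does not depend on $y\in T$, has no invariants, and has dimension $\rho=\dim P-n\ge 1$. Let
$b_1,\ldots,b_\rho$ be the weights of its dual.

At each $y\in T$, the ideal of $X$ in $P$ is generated by the equations of $A$ and the components
of the chosen section of $E$. These are semi-invariants of the weights $b_1,\ldots,b_\rho$. By
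prescribing jets and using Nakayama's lemma, we find semi-invariants $f_1,\ldots,f_\rho$ of these
weights which generate the ideal of $X$ near the whole set $T$. Their differentials are
independent at the points of $D$. In the same way we find sections $h_1,\ldots,h_\rho$ of the
ideal $I'$ of $X'$, of the same weights, which generate $I'$ at the points of $S$ and satisfy
$h_j\equiv f_j$ modulo $\mm_y^2$ for $y\in D$. The last condition can be imposed because
$X'\cap D=\emptyset$.

Apply Statement~\ref{st2} $\rho$ times, replacing $f_j$ by an approximation of $h_j$ at the $j$-th
step. We get a subscheme $X_\rho$ with $X_\rho^G=T$. It is smooth at $y_i$ with tangent
representation $V_i$. By Nakayama's lemma it coincides with $X'$ near $S$. Hence a component of
$X_\rho$ which passes through a point of $S$ lies in $X'$ and does not meet $D$. Let $Z$ be the
union of the components of $X_\rho$ which meet $D$. Then $Z^G=D$.

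We now make $Z$ irreducible. On an invariant affine neighbourhood of $P^G$, choose new
semi-invariants $f_1,\ldots,f_\rho$ of the weights $b_1,\ldots,b_\rho$ which are general elements
of the ideal of $Z$. They generate this ideal near $D$. By Bertini's theorem, the set
$\{f_2=\ldots=f_\rho=0\}$ is irreducible on the part of $P\setminus Z$ where $G$ acts freely. Its
branch at $y_i$ is smooth of dimension $n+1$, and $G$ acts on it faithfully because $V_i$ is
faithful. So this branch meets the part in question, and all the $y_i$ lie on one component.

Therefore, for $X=Z$ and a small neighbourhood $O$, the scheme $M$ from the proof of
Statement~\ref{st2} is integral of dimension $n+1\ge2$. The section $s_0$ of $\LL$ defines $Z$
near $D$ and does not vanish at the other fixed points. So a general invariant section of $\LL$
also does not vanish at the fixed points outside $D$, and its zero scheme is smooth at $y_i$ with
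tangent representation $V_i$. The same Bertini argument shows that all the $y_i$ lie on one
component of this zero scheme.

The closure of this component in $P$ is an irreducible projective $G$-variety with fixed point set
$D$, smooth along $D$. It has an equivariant projective resolution which is an isomorphism over
the smooth locus \cite[Theorem 3.36]{Kollar}. The resolution has no new fixed points, and thus it
realizes $\sum[V_i]$. $\Box$

\section{Automorphisms of square-free order}

For a symmetric polynomial $F$ in $n$ variables and $g\in GL_n(\C)$, let $F(g)$ be the value of
$F$ at the eigenvalues of $g$.

\begin{theorem}\label{th2}
Let $N>1$ be square-free, and let $g_1,\ldots,g_m\in GL_n(\C)$, $m\ge1$, be matrices of order $N$
without the eigenvalue $1$. The following conditions are equivalent:
\begin{enumerate}
\item[1)] some connected smooth projective variety of dimension $n$ has an automorphism of order
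$N$ with exactly $m$ fixed points, the differentials at which are conjugate to $g_1,\ldots,g_m$;
\item[2)] for every symmetric polynomial $F$ with integer coefficients, the number
\begin{equation}\label{eq1}
\sum_{i=1}^m\frac{F(g_i)}{\det(1-g_i)}
\end{equation}
is an algebraic integer.
\end{enumerate}
\end{theorem}

\begin{proof}
By the holomorphic Lefschetz formula \cite{AB}, for a product $F$ of elementary symmetric
polynomials the sum (\ref{eq1}) is the alternating sum of the traces of the automorphism on the
cohomology of the corresponding tensor product of the bundles $\Omega^k$. Thus 1) implies 2).

Assume 2). Let $G=\Z/N$ and $\zeta=\exp(2\pi i/N)$. We identify the characters of $G$ with the
residues $a$ modulo $N$, the generator acting by $\zeta^a$. Let $V_i$ be the representation
defined by $g_i$. By Theorem~\ref{th1} we have to show that $\Phi=\sum[V_i]$ lies in $Z_n$. Since
$N^n\Phi\in Z_n$, it suffices to show that $\Phi\in Z_n\otimes\Z_{(p)}$ for each prime $p$
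dividing $N$. We fix $p$ and take coefficients in $\Z_{(p)}$.

Let $W$ be the sum of $n+1$ copies of each non-trivial character, and let $r=\dim W-n$. The number
of characters of order $p$ in $W$ is
$$
w=(n+1)(p-1)\,.
$$
Introduce variables $e_a$, $a\ne0$, and put $e_0=0$. For $b=(b_1,\ldots,b_r)\in(\Z/N)^r$ put
$e(b)=e_{b_1}\cdots e_{b_r}$. If all the $b_l$ are non-zero, we identify this monomial with
$[W-E]\in\Lambda_n$, where $E$ is the sum of the characters $b_l$. In this way $\Phi$ becomes a
form of degree $r$ in the $e_a$. Its monomials correspond to the representations $E_i=W-V_i$, and
each $E_i$ contains a character of order $p$.

First we construct elements of $Z_n$. Let $a_1,\ldots,a_{n+r}$ be the characters of $W$. Choose a
prime $q_j$ dividing the order of $a_j$, with $q_j\ne p$ unless this order is equal to $p$. Let
$A=\prod C_{a_j,q_j}$. If $x_j$ is a fixed point of the $j$-th curve, the bundle $\OO(kx_j)$ has
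the character $ka_j$ at $x_j$ and the trivial character at the other fixed points. Take external
products of such bundles, twist them by characters, and form a direct sum $E$ of $r$ of them. For
any $b\in(\Z/N)^r$ and any $\delta_j\in(\Z a_j)^r$ we obtain a pair with
$$
[A,E]=\Big(\prod_{j=1}^{n+r}(q_j-1+\tau_{\delta_j})\,e\Big)(b)\,,
$$
where $\tau_\delta$ is the shift of the argument by $\delta$. Put $\delta_j=0$ if the order of
$a_j$ is not $p$; the corresponding factor is then the unit $q_j$. For each of the other $w$
indices, subtract the expression with $\delta_j=0$; this replaces the factor by
$\tau_{\delta_j}-1$.

Let $\alpha=N/p$ and $\Delta e(a)=e_{a+\alpha}-e_a$. Taking the $\delta_j$ along the coordinate
axes, we get
\begin{equation}\label{eq2}
\Delta^{i_1}e(b_1)\cdots\Delta^{i_r}e(b_r)\in Z_n\otimes\Z_{(p)}
\quad\mbox{if}\quad i_1+\ldots+i_r\ge w\,.
\end{equation}
Indeed, we have just proved this when the sum is equal to $w$, and higher differences are linear
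combinations of lower ones.

Since $N$ is square-free, each residue is uniquely of the form $c+j\alpha$, where $c$ has order
prime to $p$ and $0\le j<p$. Therefore the elements
$$
\eta_{c,i}=\Delta^ie(c)\,,\qquad 0\le i<p\,,\quad(c,i)\ne(0,0)\,,
$$
form a basis of the linear forms in the $e_a$. Give $\eta_{c,i}$ the weight $i$. Write
$\Phi=\sum\gamma_I\eta^I$, and let $|I|$ be the weight of the monomial $\eta^I$. Every monomial
which occurs contains a factor $\eta_{0,i}$, because every $E_i$ contains a character of order
$p$.

In the ring $\Z_{(p)}[\tau]/(\tau^p-1)$, the element $p(\tau-1)$ is a multiple of $(\tau-1)^p$.
Hence, for $i\ge1$, the form $p^k\eta_{0,i}$ is a linear combination of the forms
$\Delta^{i+k(p-1)}e(j\alpha)$. In view of (\ref{eq2}), it suffices to prove that
\begin{equation}\label{eq3}
(p-1)\,v_p(\gamma_I)+|I|\ge w\quad\mbox{for all }I\,.
\end{equation}

Let $\pp$ be a prime of $\Z[\zeta]$ over $p$. Then $\pi=\zeta^\alpha-1$ is a uniformizer at $\pp$,
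and the valuation of $p$ is $p-1$. For $a\ne0$, the element $1-\zeta^a$ has valuation $1$ if $a$
has order $p$, and valuation $0$ otherwise. Let $v$ be the Gauss extension of this valuation to
polynomials in $t_1,\ldots,t_{N-1}$. Put
$$
h(z)=\sum_{k=1}^{N-1}t_k(1-z^k)=(1-z)f(z)\,,
$$
and let $\theta$ be the substitution $e_a\mapsto h(\zeta^a)$. One has
$$
\theta(\Phi)=\prod_{j=1}^{n+r}(1-\zeta^{a_j})\cdot
\sum_{i=1}^m\frac{\prod_{b\in E_i}f(\zeta^b)}{\det(1-g_i)}\,.
$$
The coefficients of $\prod_{b\in E_i}f(\zeta^b)$ are integral symmetric polynomials in the
eigenvalues on $E_i$. The identity
$$
\prod_{b\in E_i}(1+\zeta^bz)=\frac{\prod_j(1+\zeta^{a_j}z)}{\det(1+zg_i)}
$$
expresses them as symmetric polynomials in the eigenvalues of $g_i$, with coefficients in
$\Z[\zeta]$ which do not depend on $i$. So condition 2) gives $v(\theta(\Phi))\ge w$.

On the other hand, $\theta(\eta_{c,i})=\pi^i\lambda_{c,i}$, where $\lambda_{c,i}$ is a linear form
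in the $t_k$ and, modulo $\pp$,
$$
\lambda_{c,0}\equiv\sum_k(1-\zeta^{ck})\,t_k\,,\qquad
\lambda_{c,i}\equiv-\sum_k\zeta^{ck}k^i\,t_k\quad(i\ge1)\,.
$$
The $N$ functions $k\mapsto\zeta^{ck}k^i$ on $\Z/N\cong\Z/\alpha\times\Z/p$ are linearly
independent modulo $\pp$. Indeed, they are the products of the characters of the first factor and
the monomials of degree less than $p$ on the second one. The coefficients of the $\lambda_{c,i}$
are obtained from the non-constant functions in this list by subtracting the value at $k=0$ and
changing the sign. Hence the reductions of the $\lambda_{c,i}$ are linearly independent, and so
are the monomials in them. It follows that
$$
v(\theta(\Phi))=\min_I\big((p-1)v_p(\gamma_I)+|I|\big)\,.
$$
This proves (\ref{eq3}) and the theorem.
\end{proof}

It is convenient to write collections of representations as polynomials in variables $x_a$,
$a\ne0$, the monomial $x_{a_1}\cdots x_{a_n}$ standing for the sum of the characters $a_j$. Let
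$f$ now be a polynomial of a big degree with indeterminate coefficients. Condition 2) means that
the substitution
\begin{equation}\label{eq4}
x_a\mapsto f(\zeta^a)/(1-\zeta^a)
\end{equation}
gives a polynomial with coefficients in $\Z[\zeta]$.

\begin{remark}
Theorem~\ref{th2} fails for $N=p^2$, where $p\ge5$ is prime. Consider the collection
$$
x_p\,\big(x_1+x_{-1}+(p-1)(x_2+x_{-2})\big)^p\,.
$$
The function $\varphi(z)=f(z)/(1-z)+f(z^{-1})/(1-z^{-1})$ is a Laurent polynomial with integral
coefficients. So $\varphi(\zeta)+(p-1)\varphi(\zeta^2)$ is divisible by $1-\zeta$. Since
$1-\zeta^p$ is a unit times $(1-\zeta)^p$, condition 2) holds.

Assume that the collection is realized by an automorphism $g$. There is exactly one fixed point
of the type $x_px_1^p$. Let $C$ be the fixed curve of $g^p$ through it. The normal representation
of $g^p$ is constant along $C$, and therefore $C$ contains no fixed points of the other types.
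Thus $g$ induces on $C$ an automorphism of order $p$ with exactly one fixed point. This is
impossible.
\end{remark}

\section{Examples and an application}

\begin{example}
A matrix $g$ of square-free order is the differential at the unique fixed point of an automorphism
of the same order of a connected smooth projective variety if and only if no eigenvalue of $g$ is
equal to $1$ or has prime order. Indeed, for $m=1$ condition 2) says that $\det(1-g)$ is a unit.
\end{example}

\begin{example}
For every $n$ and every prime $p\equiv1\pmod{2n}$, some connected smooth projective variety of
dimension $n$ has an automorphism of order $p$ with exactly two fixed points. As the weights at
these points take the roots of $z^n=1$ and of $z^n=-1$ modulo $p$.

To check condition 2), put $\pi=\zeta-1$. The term of (\ref{eq1}) with the weights
$a_1,\ldots,a_n$ is $(-\pi)^{-n}(a_1\cdots a_n)^{-1}$ times a power series in $\pi$ over
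$\Z_{(p)}$. For $k<n$, the coefficient of $\pi^k$ in this series is a symmetric polynomial in the
$a_j$ of degree at most $k$ with $p$-integral coefficients. Modulo $p$, such polynomials take equal
values on the two sets of weights, whereas the products of the weights are opposite. Since $\pi^n$
divides $p$, the sum of the two terms is integral.
\end{example}

Let $G=\Z/p$. The group ${\cal B}_n(G)$ of \cite{KPT} (see also \cite{HKT}) is generated by the
symbols $[a_1,\ldots,a_n]$, where the characters $a_j$ are not all trivial. The symbols are
symmetric and satisfy the relations
$$
[a,b,\ldots]=[a,b-a,\ldots]+[a-b,b,\ldots]\quad(a\ne b)\,,\qquad[a,a,\ldots]=[a,0,\ldots]\,.
$$
For a smooth projective variety $X$ with a faithful $G$-action, let $\beta(X)$ be the sum, over
the components of $X^G$, of the symbols formed by the tangent characters. It is an equivariant
birational invariant.

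\begin{statement}\label{st3}
For $n\ge3$, every element of ${\cal B}_n(\Z/p)$ is equal to $\beta(X)$ for a connected smooth
projective variety $X$ with finitely many fixed points.
\end{statement}

\begin{proof}
Let ${\cal P}=\Z[x_a:a\ne0]$, and let $R\subset{\cal P}$ be the graded subring of the elements
whose homogeneous parts become integral under (\ref{eq4}). The natural map
${\cal P}_n\to{\cal B}_n(G)$ is surjective. Its kernel contains the degree $n$ part of the ideal
$J$ generated by the elements $x_ax_b-x_ax_{b-a}-x_{a-b}x_b$, $a\ne b$, and $x_ax_{-a}$. The latter
come from the first relation with $b=0$.

Let us show that ${\cal P}_n=R_n+J_n$. As $p^n{\cal P}_n\subset R_n$, we may take coefficients in
$\Z_{(p)}$. For $p=2$ one has $x_1^2\in J$, and there is nothing to prove. Let $p$ be odd, and put
$x=x_1$, $y=x_1+x_{-1}$. Let $H$ consist of the linear forms $\sum c_ax_a$ with
$\sum c_a\equiv\sum c_a/a\equiv0$ modulo $p$. Then $x$, $y$ and $H$ span ${\cal P}_1$. For
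$\pi=\zeta-1$ one has
$$
\frac{f(\zeta^a)}{1-\zeta^a}\equiv f(1)\Big(-\frac1{a\pi}+\frac{a-1}{2a}\Big)-f'(1)\pmod\pi\,.
$$
Therefore the images of $x$, of $y$ and of the elements of $H$ under (\ref{eq4}) have valuations
at least $-1$, $0$ and $1$ respectively. Moreover $x^2\equiv xy$ modulo $J$. Thus every product of
$n$ such factors either lies in $R_n+J_n$ or is congruent to $xy^{n-1}$, and the first case holds
whenever one of the factors belongs to $H$.

For $p=3$ one has $y^2\in J$. For $p\ge5$ one has $x_2\in x/2+y/4+H$ and
$x_{-2}\in-x/2+3y/4+H$. So the element $xy^{n-3}x_2x_{-2}$ of $J_n$ is congruent to
$\frac3{16}xy^{n-1}$ modulo $R_n+J_n$. In both cases $xy^{n-1}\in R_n+J_n$.

Thus every class in ${\cal B}_n(G)$ is represented by an element of $R_n$. Let $s=\sum x_a$.
Summing the generators of $J$ over all pairs $a\ne b$ gives $s^2+\sum x_a^2\in J$. So the element
$p^ns^{n-2}(s^2+\sum x_a^2)$ belongs to $R_n\cap J_n$, and all monomials of degree $n$ occur in it
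with positive coefficients. Adding a multiple of it, we get a representative with positive
coefficients. This representative is realizable by Theorem~\ref{th2}.
\end{proof}

\end{document}
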